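# Kan conditions on the nerves of weak ω-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loubaton proved that the Street nerve of a strict ω-category is a saturated complicial set, and determined when it is a Kan complex or a quasi-category. We remove the strictness hypothesis: we construct weak orientals and prove these theorems for all Batanin–Leinster weak ω-categories. The main step is a pasting theorem for such ω-categories.

## 1. Introduction

Let $O_n$ be Street's $n$th oriental. Call an ω-category *$m$-trivial* if all its cells of dimension $>m$ are equivalences, that is, weakly invertible.

**Previous results.** For a *strict* ω-category $C$, Loubaton [Lo] proved that the Street nerve is a saturated complicial set. He also proved that it is a Kan complex (a quasi-category) exactly when $C$ is 0-trivial (1-trivial). The strongest extension I know is due to Henry and Loubaton [HL]: the nerve is a right Quillen functor on marked *strict* ω-categories. Nerves are also known for bicategories [Du] and for categories enriched in complicial sets [V2].

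Verity [V1, Introduction] argued that every theory of weak ω-categories should have a nerve with values in complicial sets. To my knowledge, none was known for the algebraic weak ω-categories of Batanin and Leinster [Le]. Even to define weak orientals, one must realise the source and target of a simplex by *parallel* weak composites. The pasting theorems of Maehara [Ma], Campion [Ca] and Chanavat [Ch] concern non-algebraic models and do not provide this.

**New results.** From now on, *weak ω-category* has Leinster's meaning, and maps preserve operations strictly. A *trivial fibration* is a map with the right lifting property against the boundary inclusions $\partial D_n\subset D_n$ of globes.

**Theorem A.** There is a cosimplicial weak ω-category $W^\bullet$, with a levelwise trivial fibration to $O_\bullet$, having the following properties. For any weak ω-category $C$, put $\mathcal N(C)=\mathrm{Hom}(W^\bullet,C)$. Mark an $n$-simplex, $n\ge1$, if it sends the lifts of the top cell of $O_n$ to equivalences.

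1. $\mathcal N(C)$ is a saturated complicial set.
2. For $m\ge0$, all simplices of dimension $>m$ are marked if and only if $C$ is $m$-trivial.
3. For $m=0$ (respectively $m=1$), the following are equivalent:
   - $C$ is $m$-trivial;
   - $\mathcal N(C)$ is a Kan complex (respectively a quasi-category);
   - $\mathcal N(C)$ has fillers for the horns $\Lambda^2[n+1]$, $n>m$.
4. There is a semi-cosimplicial subobject $W^\bullet_{\min}\subset W^\bullet$ such that $W^n_{\min}$ is free with one generator for each face of $\Delta[n]$. Its nerve $\mathcal N_{\min}(C)$ also satisfies 1–3, read as conditions on faces. The map $\mathcal N(C)\to\mathcal N_{\min}(C)$ has the right lifting property against boundaries of simplices. For strict $C$, the nerve $\mathcal N_{\min}(C)$ is the Street nerve.

Thus the two main theorems of [Lo] are the strict case of Theorem A.

**Theorem B (pasting).** Let $S$ be the strict ω-category of an augmented directed complex with a finite, unital, loop-free basis. Let $X$ be a weak ω-category free on a computad. If a map $X\to S$ sends the $n$-generators bijectively to the $n$-dimensional atoms for every $n$, then it is a trivial fibration.

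No model structure on weak ω-categories is assumed, and no equivalence of homotopy theories is claimed.

**Sources of ideas.** Cylinders are used as in [LMW], and padding comes from [FHM2]. Filtering by decompositions of a cell follows [Ca, Ch]. I recall the idea of bounding the dimension and descending through partial cylinders from a manuscript on ∞-groupoids (OpenAI, *The Grothendieck homotopy hypothesis via elementary expansions*, cited from memory). No result of that manuscript is used.

## 2. Preliminaries

We compose in diagrammatic order. Let $T$ and $L$ be the monads on globular sets for strict and weak ω-categories. *Algebra* means $L$-algebra.

The letter $A$ denotes a globular pasting scheme. The categories $TA$ are the objects of Joyal's category Θ. Each has the form $[r](\theta_1,\dots,\theta_r)$, with objects $0,\dots,r$ and hom $\theta_{i+1}\times\dots\times\theta_k$ from $i$ to $k\ge i$. We write $\Sigma\theta=[1](\theta)$.

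We use the following facts from [Le, Ch. 9] and [DFMRV].

* **(L1)** For a globular set $G$, the map $LG\to TG$ is a trivial fibration. If $G'\subset G$, the preimage of $TG'$ is $LG'$.
* **(L2)** The theory is freely generated by *basic operations*. A basic operation $\varphi$ of dimension $n\geq1$ has an arity $A$ with $\dim A\le n$. It is an $n$-cell $s_\varphi\to t_\varphi$ of $LA$ over the total composite of $A$. An algebra structure on $X$ is an arbitrary choice, dimension by dimension, of cells $\varphi(x):s_\varphi(x)\to t_\varphi(x)$ for all $x:A\to X$.
* **(L3)** A *computad* is an algebra obtained from ∅ by freely adjoining cells, its generators. Each of its cells is either a generator or uniquely of the form $\varphi(x)$. One may argue by induction on dimension and then on these terms.

We write $X[b]$ for the result of adjoining a generator $b$. A map out of a computad lifts along any trivial fibration, extending any given lift on a subcomputad.

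The *equivalences* form the largest set of cells in which each $e:u\to v$ admits $e':v\to u$ and cells $e*e'\to\mathrm{id}$, $e'*e\to\mathrm{id}$ belonging to the set. Write $u\sim v$ if there is an equivalence $u\to v$. *Whiskering* an $n$-cell $w$ by a $k$-cell $e$, where $k\le n$, means forming $e*_{k-1}w$ or $w*_{k-1}e$. Fujii, Hoshino and Maehara proved the following.

* **(E1)** An $n$-dimensional operation, applied to a diagram whose $n$-cells are all equivalences, gives an equivalence [FHM1, Thm 3.3.7].
* **(E2)** The relation $\sim$ is an equivalence relation preserved by whiskering. The $(n-1)$-cells and the $\sim$-classes of $n$-cells form a category. A cell is an equivalence exactly when its class is invertible [FHM1, §3].
* **(E3)** Whiskering by an equivalence is a bijection from the $\sim$-classes of cells with a given boundary to those with the whiskered boundary. It preserves and reflects equivalences [FHM2, 3.2.7, 3.2.14; FHM3, §2.3].

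In an algebra over a strict ω-category, call a cell *thin* if its image is an identity. If the structure map is a trivial fibration, thin cells are equivalences, since inverses and witnesses can be chosen thin. In particular, parallel cells of $LA$ with equal images in $TA$ are equivalent. This gives:

* **(E4)** Whiskering by a lower-dimensional equivalence reflects right invertibility and left invertibility.

Indeed, by (E3) a right inverse of $e*w$ may be taken of the form $e*w'$. Then $e*(w*w')\sim(e*w)*(e*w')\sim e*\mathrm{id}$, and we cancel $e$. The other case is dual.

**Padding.** Suppose that parallel cells of dimension $<n$ with equal images are always joined by thin cells. Let $w$ be an $n$-cell, and let $\beta$ be another lift of the boundary of its image. For $k=0,\dots,n-1$ in turn, whisker on both sides by thin $(k+1)$-cells joining the current $k$-source and $k$-target to those of $\beta$. The result has boundary $\beta$ and the same image as $w$. The whiskers depend only on the boundaries.

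## 3. Pieces of computads

### 3.1 Sieves

A strict ω-category $S$ is *directed* if $S$ and each of its iterated homs $H$ satisfy:

* **(D1)** $H(x,x)$ is terminal, and $H(x,y)$ and $H(y,x)$ are both nonempty only if $x=y$.
* **(D2)** Composition $H(x,y)\times H(y,z)\to H(x,z)$ is injective.

Directed ω-categories are closed under products and under the construction $[r](-,\dots,-)$. Let $S$ be directed.

A *diagram* is a functor $TA\to S$. A *scheme* in $S$ is a subcategory isomorphic to some $TA$. By (D1) and (D2), a functor $[r](\theta_1,\dots,\theta_r)\to H$ is injective if it separates consecutive objects and is injective on each $\theta_i$.

Every diagram therefore factors as a split epimorphism onto a scheme, preserving the total composite, followed by the inclusion. To see this, delete the $\theta_i$ whose two ends have the same image, and treat the others inductively. We write $D(c)$ for the scheme generated by a cell $c$.

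A *sieve* $K$ is a set of diagrams closed under precomposition with maps of Θ. Its globe-shaped diagrams form a globular subset $|K|\subset S$. For a subcategory $S'$, let $\mathrm{Dg}\,S'$ be the sieve of all diagrams in $S'$.

If $TG\subset S$ is free on a globular set $G$, let $\mathrm{Sp}\,G$ be the sieve generated by the cells of $G$. A diagram in $T\partial D_n$ lies in one hemisphere, so
$$\mathrm{Sp}\,G\cap\mathrm{Dg}\,TG'=\mathrm{Sp}\,G'\qquad(G'\subset G).$$

### 3.2 Pieces

Fix $N\le\infty$. In §§3–4, algebras and lifting properties are taken in dimensions $\le N$ only. When speaking of equivalences, we complete a truncated algebra by adding, above dimension $N$, exactly one cell between each parallel pair. By (L2) the result is a weak ω-category.

Let $p:\Omega\to S$ be a computad over $S$. A *$K$-algebra* is a globular subset $X\subset p^{-1}|K|$ containing $\varphi(x)$ whenever $x$ lies in $X$ and $px\in K$.

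For $K'\subset K$, put $X|_{K'}=X\cap p^{-1}|K'|$. If $\theta$ is a scheme in $K$, then $X|_\theta=X\cap p^{-1}\theta$ is an algebra.

Let $K\cdot G$ be the $K$-algebra generated by a globular subset $G\subset p^{-1}|K|$. Each of its cells lies in $G$, or is $\varphi(x)$ with $x$ in $K\cdot G$ and $px\in K$. Boundaries add nothing further, because $K$ is a sieve.

A $K$-algebra $X$ is called:

* *closed* if $\varphi(x)\in X$ and $px\in K$ imply that $x$ lies in $X$;
* a *piece* over $K$ if $\varphi(x)\in X$ implies both that $px\in K$ and that $x$ lies in $X$;
* *good* if $X\to|K|$ is a trivial fibration;
* *$j$-full* if it contains all cells of $p^{-1}|K|$ of dimension $\le j$.

Restriction preserves closedness, goodness and fullness. A piece is determined by its sieve and the generators of Ω that it contains.

Pieces $X_1,X_2$ over $K_1,K_2$ have a *meet* $X_1\cap X_2$ over $K_1\cap K_2$, and a *join* $(K_1\cup K_2)\cdot(X_1\cup X_2)$. Both are pieces. If $X$ is a piece over $K\subset K'$, then $K'\cdot X$ is a piece. The join of all pieces over $K$ is denoted $\Omega_K$.

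**Lemma 1.** Let $Y=K\cdot G$. Suppose each thin cell of $G$ lies in a good $K'$-algebra contained in $Y$, for some $K'\subset K$. Then each thin $y\in Y$ is an equivalence in $Y|_{D(py)}$.

*Proof.* For $y\in G$, this follows from goodness. Otherwise $y=\varphi(x)$ with $px\in K$. Let $n=\dim y$, and let $\theta$ be the image of $px$.

The total composite of $\theta$ is an identity $n$-cell, so $\dim\theta<n$. Hence the $n$-cells of $x$ are thin. By induction and (E1), $y$ is an equivalence in $Y|_\theta$. Its inverses and iterated witnesses of dimension $\le N$ are thin by (D1). They therefore lie over $D(py)$. ∎

Consider the following statement, for all directed $S$ and all Ω.

> **U(j).** If two pieces and their meet are $j$-full and good, then so is their join.

Only goodness needs proof. We shall prove U(−1), in which fullness is vacuous, by descending induction.

### 3.3 Exact inclusions

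Assume U(j), and call a $j$-full good piece *fine*. Assume also that Ω is a *$j$-resolution*, meaning:

* in dimensions $\le j$, the map $p$ is $LG_0\to TG_0$ for some globular set $G_0$;
* in dimensions $>j$, every lifting problem for $p$ is solved by a generator.

We consider only sieves $K$ for which $\Omega_K$ is $j$-full. Then $\Omega_K$ is fine. These sieves are closed under finite unions and intersections. By (L1), they include $\mathrm{Dg}\,S'$ whenever the $j$-skeleton of $S'$ is free on a globular subset of $G_0$.

Call $K\subset K'$ *exact* if $K'\cdot X$ is fine for some fine piece $X$ over $K$. Call a sieve $M$ *$K$-exact* if $K\cap M\subset M$ is exact.

**Lemma 2.**

(a) If $K\subset K'$ is exact, then $K'\cdot X'$ is fine for every fine piece $X'$ over $K$.

(b) If $K\subset K'$ is exact and $K'\subset K''$, then $K\subset K''$ is exact if and only if $K'\subset K''$ is.

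(c) If $M$ is $K$-exact, then $K\subset K\cup M$ is exact.

(d) If $M_1$, $M_2$ and $M_1\cap M_2$ are $K$-exact, so is $M_1\cup M_2$. Hence a finite union is $K$-exact if every intersection of one or more of its members is.

(e) Let $TG\subset S$, with $G$ finite and its cells of dimension $\le j$ in $G_0$. If $G=\bigcup G_\alpha$, then $\bigcup\mathrm{Dg}\,TG_\alpha\subset\mathrm{Dg}\,TG$ is exact.

*Proof.* (a) Let $X$ witness exactness. The pieces $K'\cdot X$ and $\Omega_K$ have meet $X$, so their join $K'\cdot\Omega_K$ is fine.

Define a retraction $r:K'\cdot\Omega_K\to K'\cdot X'$ over $S$ by induction. Fix the generators in $X'$, send the other generators to lifts in $X'$ with the required boundary, and put $r\varphi(x)=\varphi(rx)$. This is possible because $r(\Omega_K)\subset X'$ and $X'$ is good. The retraction is the identity in dimensions $\le j$, so $K'\cdot X'$ is fine.

(b) This follows from (a), since $K''\cdot(K'\cdot X)=K''\cdot X$.

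(c) Apply U(j) to $\Omega_K$ and $M\cdot\Omega_{K\cap M}$, whose meet is $\Omega_{K\cap M}$.

(d) We may assume $K\subset M_1\cup M_2$. By (c), both $K\subset K\cup M_1$ and $K\cap M_2\subset(K\cup M_1)\cap M_2$ are exact. By (b), $M_2$ is $(K\cup M_1)$-exact. Now apply (c) and (b).

(e) Lift $G$ to generators of Ω. By (L1), the union of the subalgebras generated by single cells of $G$ is a fine piece over $\mathrm{Sp}\,G$. It generates the fine piece $LG$ over $\mathrm{Dg}\,TG$. So $\mathrm{Sp}\,G\subset\mathrm{Dg}\,TG$ is exact, and likewise for every globular subset of $G$. By (d), $\mathrm{Sp}\,G\subset\bigcup\mathrm{Dg}\,TG_\alpha$ is exact. Apply (b). ∎

## 4. The union theorem

**Theorem 3.** U(−1) holds for every $N\le\infty$.

It suffices to treat finite $N$. Then U(N) is immediate, because the join of $N$-full pieces is their union. For the rest of this section, let $0\le j\le N<\infty$ and assume U(j). We prove U(j−1).

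### 4.1 Cylinders of level $j$

Define functors on Θ by
$$I_0\theta=[1]\times\theta,\qquad I_{k+1}\big([r](\theta_1,\dots,\theta_r)\big)=[r](I_k\theta_1,\dots,I_k\theta_r).$$
Their values are directed. There are two natural end inclusions $\theta\to I_j\theta$, with a common natural retraction $\pi$.

We construct a coglobular family of computads $Z_n\to I_jTD_n$, each with two *ends* $a_0,a_1$. For a globular set $G$, write $Z_G$ for the colimit of the $Z_n$ over the cells of $G$.

* For $n<j$, let $Z_n=LD_n$, with $a_0=a_1$ the top generator.
* For $n\ge j$, adjoin to $Z_{\partial D_n}$ two $n$-generators $a_0,a_1$ over the two end copies of the top cell. The generator $a_\epsilon$ joins the $\epsilon$-ends of the source and target. Then adjoin generators of dimension $>j$ until the map to $I_jTD_n$ is a trivial fibration.

This is possible by (L1). Indeed, in dimensions $\le j$, the map $Z_A\to I_jTA$ is $LG_0\to TG_0$, where $G_0$ is the $j$-skeleton of $A$ with its $j$-cells doubled.

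**Lemma 4.** For every $A$, the map $Z_A\to I_jTA$ is a trivial fibration.

*Proof.* Enlarge $Z_A$ to a $j$-resolution of $S=I_jTA$. For a cell $a\in A$, let $D_a\subset A$ be the globe it generates. Then $Z_{D_a}$ is a fine piece over the diagrams in $I_jTD_a=\pi^{-1}TD_a$.

For $G\subset A$, form the join of these pieces over $a\in G$. Its sieve is $\pi^{-1}\mathrm{Sp}\,G$, and its generators are those of $Z_G$. This construction takes intersections to meets. A nonempty $G$ is either a globe or a union of two proper globular subsets. So all these joins are fine, by U(j) and induction. It remains to prove that $\mathrm{Dg}\,S$ is $K$-exact for $K=\pi^{-1}\mathrm{Sp}\,A$.

Let $\theta_v$ be the object of Θ above a node $v$ of height $j$ in the tree of $A$, and let $0,\dots,r_v$ be its objects. Then $S$ is obtained by replacing each $\theta_v$ with $[1]\times\theta_v$. Given subsets $\Gamma_v\subset[1]\times[r_v]$, use instead the full subcategories on the $\Gamma_v$. This defines $S_\Gamma\subset S$.

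A diagram in $S$ induces at most one diagram in each $[1]\times\theta_v$, and the objects of that diagram form a chain. The maximal chains are
$$\Gamma^i=\{(0,0),\dots,(0,i),(1,i),\dots,(1,r_v)\}.$$
They satisfy $\Gamma^{i'}\cap\Gamma^i\subset\Gamma^{i-1}\cap\Gamma^i$ for $i'<i$. Apply Lemma 2(d) at one node after another. This reduces us to proving that $\mathrm{Dg}\,S_\Gamma$ is $K$-exact when each $\Gamma_v$ has the form $\Gamma^i$ or $\Gamma^{i-1}\cap\Gamma^i$.

The full subcategory on $\Gamma^i$ is $\theta_v$ with one arrow inserted at the object $i$. The full subcategory on $\Gamma^{i-1}\cap\Gamma^i$ is isomorphic to $\theta_v$. Hence $S_\Gamma=TA'$ for a pasting scheme $A'$ whose cells of dimension $\le j$ lie in $G_0$.

Let $G_a$ consist of the cells of $A'$ sent by $\pi$ into $TD_a$. The $G_a$ cover $A'$, and $K\cap\mathrm{Dg}\,S_\Gamma=\bigcup_a\mathrm{Dg}\,TG_a$. Lemma 2(e) finishes the proof. ∎

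A *cylinder* in an algebra $Y$ is a map $Z_n\to Y$. Cylinders form a globular set $PY$. If $Y$ lies over $S$, a cylinder lies *over* an $n$-cell $c$ when it covers the composite $I_jTD_n\xrightarrow{\pi}TD_n\xrightarrow{c}S$.

**Lemma 5.** The globular set $PY$ is naturally an algebra, and the two end maps $PY\to Y$ are algebra maps. Suppose a diagram $h$ of cylinders lies in a $K$-algebra $X$, over a diagram $\delta\in K$. Then $\varphi(h)$ lies in $X$, over $\varphi(\delta)$.

*Proof.* For each basic operation $\varphi$ of dimension $n$, we construct $\tilde\varphi:Z_n\to Z_A$. We require it to cover $I_j$ of the total composite $TD_n\to TA$, and to send each end to the corresponding copy of $\varphi$. We then put $\varphi(h)=h\circ\tilde\varphi$ for $h:Z_A\to Y$.

Suppose this is done below dimension $n$. Every cell of $LA$ of dimension $k<n$ then determines a map $Z_k\to Z_A$ with the analogous two properties. This follows by induction on terms and functoriality of $I_j$.

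In particular, $s_\varphi$ and $t_\varphi$ prescribe $\tilde\varphi$ on $Z_{\partial D_n}$. Prescribe it on the ends as required, and extend it by Lemma 4. By (L2) there are no equations to check.

For the last assertion, $h$ maps all generators of $Z_A$ into the algebra $X|_{\mathrm{im}\,\delta}$. ∎

### 4.2 A criterion for goodness

A *homotopy* on a $K$-algebra $Y$ is a globular map $H$ assigning to each $y\in Y$ a cylinder in $Y$, over $py$, whose 1-end is $y$. Write $g(y)$ for its 0-end.

**Lemma 6.** Let $Y$ satisfy the hypothesis of Lemma 1. Suppose it has a homotopy for which $g$ factors, over $|K|$, through a trivial fibration $X\to|K|$. Then $Y$ is good.

*Proof.* Every cell of $|K|$ lifts to $X$, hence to $Y$. By padding, it suffices to join any parallel $n$-cells $u,v\in Y$, with $n<N$ and $pu=pv$, by a thin cell.

Work in $Y|_{D(pu)}$. By Lemma 1 and (D1), its equivalences of dimension $\le N$ are exactly its thin cells. The hypothesis gives $gu\sim gv$.

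If $n<j$, then $gu=u$ and $gv=v$. If $n=j$, the algebra $Z_j$ contains a cell $e:a_0\to a_1$. Its images give $gu\sim u$ and $gv\sim v$.

Let $n>j$. Write $e^-,e^+\in Z_n$ for the copies of $e$ at the $j$-source and $j$-target. The cells $a_0*_je^+$ and $e^-*_ja_1$ have the same image in $I_jTD_n$, and the same $j$-boundaries.

Pad the first cell to make it parallel to the second. At stage $k>j$, the two cells to be joined lie in a boundary copy of $Z_k$. So all whiskers can be chosen in $Z_{\partial D_n}$. We obtain an iterated whiskering Φ by cells of $Z_{\partial D_n}$, and a thin cell $\Phi(a_0)\to e^-*_ja_1$ in $Z_n$.

The cylinders $H(u)$ and $H(v)$ agree on $Z_{\partial D_n}$. Keeping the same names for the images of the whiskers, we get
$$e^-*_ju\sim\Phi(gu)\sim\Phi(gv)\sim e^-*_jv.$$
The image of $e^-$ is thin, so (E3) gives $u\sim v$. ∎

**Lemma 7.** Let $K'\subset K$. Let $X$ be a closed $(j-1)$-full $K$-algebra, and $V$ a closed $K'$-algebra. Suppose that $X$, $V$ and the $K'$-algebra $X\cap V$ are good, and that:

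(a) $K'=K$ or $X|_{K'}\subset V$;

(b) if $\varphi(x)\in V\setminus X$ and $px\in K$, then $px\in K'$.

Then $Y=K\cdot(X\cup V)$ is closed and good.

*Proof.* Closedness follows from (b) and (L3). We construct a homotopy on $Y$ inductively, subject to three requirements:

* $H(y)$ lies in $X$ if $y\in X$;
* $H(y)$ lies in $V$ if $y\in V$;
* $g(y)\in X$ for all $y$.

If $y=\varphi(x)$ with $px\in K$, put $H(y)=\varphi(Hx)$. The requirements follow from closedness and Lemma 5, except when $y\in V$ and $px\notin K'$. In that case $y\in X$ by (b), and $H(y)$ lies in $X|_{K'}\subset V$ by (a).

Every other $y$ lies in $X\cup V$, and $H$ is already defined on its boundary. If $y\in X$, use goodness to extend these data to a cylinder with 1-end $y$. Do this inside $X\cap V$ if $y\in V$, and inside $X$ otherwise.

If $y\in V\setminus X$, then $\dim y\ge j$ by fullness, so the two ends can be prescribed independently. The map $g$ sends the boundary of $y$ into $X\cap V$. Choose $g(y)\in X\cap V$ over $py$ with that boundary, and then extend to a cylinder in $V$.

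Lemma 6 now applies. ∎

### 4.3 Proof of U(j−1)

Let $X_1,X_2$ be pieces over $K_1,K_2$ as in U(j−1). Put $K_0=K_1\cap K_2$, and write $Y|$ for $Y|_{K_0}$.

Lemma 7, with $K=K'=K_0$, shows that $V_0=K_0\cdot(X_1|\cup X_2|)$ is closed and good. Let $K(t)$ be $K_1$ for odd $t$ and $K_2$ for even $t$. Define
$$Y_{-1}=X_1,\quad Y_0=X_2,\quad Y_t=K(t)\cdot(Y_{t-2}\cup V_{t-1}),\quad V_t=Y_t|\qquad(t\ge1).$$
The $V_t$ increase, and $Y_{t-2}\cap V_{t-1}=Y_{t-2}|$.

Any cell $\varphi(x)\in V_{t-1}\setminus Y_{t-2}$ has $px\in K(t-1)$. For $t\ge3$, this holds because the cell was created in forming $Y_{t-1}$. For $t=1,2$, it was created in forming $V_0$ or $Y_{t-1}$, or it belongs to the other original piece.

Thus Lemma 7 applies to $Y_{t-2}$ and $V_{t-1}$, with $K=K(t)$ and $K'=K_0$. Inductively, all $Y_t$ are closed and good.

The increasing unions $Y_{\rm odd}$ and $Y_{\rm even}$ are good over $K_1$ and $K_2$, and they agree over $K_0$. Their union is therefore a good $(K_1\cup K_2)$-algebra, and it is the join of $X_1$ and $X_2$. This proves U(j−1), and hence Theorem 3. ∎

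## 5. The pasting theorem

We now use Lemma 2 with $N=\infty$ and $j=-1$. Every computad over $S$ embeds in a $(-1)$-resolution.

### 5.1 Steiner categories

We recall Steiner's description [St] of an ω-category $S$ as in Theorem B, which we call a *Steiner category*. Identify cells with their iterated identities.

A cell is a finite table $(c_i^-,c_i^+)$ of nonnegative chains. It satisfies $\partial c_{i+1}^\pm=c_i^+-c_i^-$, and $c_0^\pm$ has augmentation 1. In an $l$-composite, the entries above degree $l$ add.

Each basis element $b$ gives an atom $\langle b\rangle$, and the atoms generate $S$ freely. For $l<\dim b$, the chains $\langle b\rangle_l^\pm$ are nonzero and disjoint. Among basis elements of dimension $>l$, call $b$ an *$l$-predecessor* of $b'$ if $\langle b\rangle_l^+$ and $\langle b'\rangle_l^-$ share a summand. Loop-freeness says that this relation has no cycles.

The next two lemmas are essentially known [St, Lo]. We prove the forms we need.

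**Lemma 8.** Every entry of a cell is a sum of distinct basis elements. Suppose $c_{l+1}^-=\sum_s\langle b_s\rangle_{l+1}^-$, with all $\dim b_s>l$. For a set $J$ of indices, put
$$m_J=c_l^-+\sum_{s\in J}\big(\langle b_s\rangle_l^+-\langle b_s\rangle_l^-\big).$$
Then $m_J\ge0$ if and only if $J$ is closed under $l$-predecessors.

*Proof.* Assume the first assertion in degree $l$. It is clear for $l=0$.

Fix a basis element $z$ of dimension $l$. Call $s$ a *producer* if $z$ occurs in $\langle b_s\rangle_l^+$, and a *consumer* if it occurs in $\langle b_s\rangle_l^-$. Every producer is a predecessor of every consumer. A closed $J$ thus contains no consumer or all producers. Accordingly, the coefficient of $z$ in $m_J$ is at least its coefficient in $c_l^-$ or in $c_l^+$. So $m_J\ge0$, and $m_J$ is the top entry of an $l$-cell.

The closure of the set of producers contains no consumer, by loop-freeness. Hence $z$ has coefficient at most 1 in $c_l^-+\sum_s\langle b_s\rangle_l^+$. If $J$ contains a consumer and omits a producer, the coefficient of $z$ in $m_J$ is therefore negative. This proves the equivalence.

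The same bound shows that the $b_s$ are distinct. Taking for $b_s$ the summands of the top entry of an $(l+1)$-cell completes the induction. ∎

It follows that $S$ is directed. For (D1), an endomorphism can be composed with itself, so its top entry must vanish. For (D2), suppose $a*_lb=a'*_lb'$ with the same middle $l$-cell. Then $a*_lb'$ is defined, so the entries of $a$ and $b'$ above degree $l$ are disjoint. The entries of $a$ are therefore bounded by those of $a'$. By symmetry $a=a'$, and then $b=b'$.

The *support* of $c$ consists of the summands of its entries and all their iterated faces. Let $U_l(c)$ be its part of dimension $>l$.

**Lemma 9.** $U_l(a*_lb)$ is the disjoint union of $U_l(a)$ and $U_l(b)$.

*Proof.* Only disjointness needs proof. We claim that each $i$-dimensional $z$ in the support of $a$ occurs in the top entry of an $i$-cell parallel to the $i$-source of $a$.

This is clear if $z$ occurs in $a_i^\pm$. Otherwise $z$ is a face of an $(i+1)$-dimensional $y$ in the support. By descending induction, $y$ occurs in the top entry of an $(i+1)$-cell from the $i$-source of $a$ to its $i$-target. Apply Lemma 8 to the summands of that entry, and choose closed sets $J\subset J'$ differing only by $y$. Then $m_{J'}-m_J=\partial y$, so $z$ occurs in $m_J$ or $m_{J'}$. This proves the claim.

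If $U_l(a)$ met $U_l(b)$, they would share an element of dimension $l+1$. By the claim, it would occur in two $l$-composable $(l+1)$-cells. It would then occur twice in their composite, contrary to Lemma 8. ∎

An *$l$-cut* of $c$ is a subset $Q\subset U_l(c)$ satisfying two conditions:

* $Q$ and its complement are closed under faces of dimension $>l$;
* $m_Q:=c_l^-+\partial(c_{l+1}^-|_Q)\ge0$.

It is *proper* if $\emptyset\ne Q\ne U_l(c)$. We also write $m_Q$ for the corresponding $l$-cell.

By Lemma 9, factorisations $c=c^{(1)}*_l\dots*_lc^{(r)}$ correspond to chains of cuts $\emptyset=Q_0\subset\dots\subset Q_r=U_l(c)$. The factor $c^{(i)}$ goes from $m_{Q_{i-1}}$ to $m_{Q_i}$. Its entries above degree $l$ are those of $c$ restricted to $Q_i\setminus Q_{i-1}$. Atoms have no proper cuts.

**Lemma 10.** If $c$ is not an atom, there are $l\ge0$ and a nonempty family of $l$-cuts such that:

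* every proper $l$-cut contains a member of the family;
* every union of one or more members is a proper $l$-cut.

*Proof.* Choose the least $l\ge-1$ for which there are basis elements $b_s$ of dimension $>l$ with $c_i^\pm=\sum_s\langle b_s\rangle_i^\pm$ for all $i>l$. If $l=-1$, the augmentation shows that $c$ is an atom. So $l\ge0$.

Some $b_s$ is an $l$-predecessor of another. Otherwise $c_l^\pm=\sum_s\langle b_s\rangle_l^\pm+z$ with $z\ge0$, and adding the summands of $z$ to the list would lower $l$.

By Lemma 8, a maximal chain of predecessor-closed sets factors $c$ into cells having the entries of the individual $\langle b_s\rangle$ above degree $l$. By Lemma 9, the sets $U_l(\langle b_s\rangle)$ partition $U_l(c)$. Each of them consists of $b_s$ and iterated faces of $b_s$, so every cut is a union of them. By Lemma 8, the cuts are exactly the unions over predecessor-closed sets of indices.

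Take for the family the sets $U_l(\langle b_s\rangle)$ for which $s$ has no predecessor. ∎

### 5.2 Exactness

**Proposition 11.** Let $K$ be a sieve on a Steiner category $S$. Suppose it contains all atoms, and every scheme whose total composite lies in $|K|$. Then $K\subset\mathrm{Dg}\,S$ is exact.

*Proof.* The *weight* of a cell $c$ is the sequence of the numbers of summands of the $c_i^-$. Order weights lexicographically from the top degree.

In a scheme $TA$, the total composite has strictly greatest weight. Indeed, its entry $c_i^-$ is the sum of the top entries of the $i$-cells of $A$ that are not targets. Any other cell is the composite of a pasting scheme $A'\subsetneq A$. Let $i$ be the largest dimension in which $A'$ misses a cell. The entries agree above degree $i$, and the entry for $A'$ is strictly smaller in degree $i$.

Choose $c\notin|K|$ of least weight. A *decomposition* is a scheme with total composite $c$. Order decompositions by inclusion. Adjoining all of them to $K$ gives a sieve satisfying the same hypotheses. Since $S$ has finitely many cells, it suffices to prove that this one enlargement is exact.

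Call a down-closed set of decompositions *exact* if adjoining it to $K$ is an exact inclusion. The empty set is exact. Lemma 2(d) applies to unions and intersections of such sets.

If a decomposition $\theta=TA$ is not a globe, then
$$K\cap\mathrm{Dg}\,\theta=\bigcup_{G\subsetneq A}\mathrm{Dg}\,TG.$$
By Lemma 2(e) and (c), the set ${\downarrow}\theta$ of decompositions contained in $\theta$ is therefore exact.

Let $\mathcal D^l$ be the down-closed set of decompositions that are $l$-fold suspensions. For $l<\dim c$, each $\theta=\Sigma^l[r](\theta_1,\dots,\theta_r)$ in $\mathcal D^l$ determines a chain $\tau(\theta)=\{Q_1,\dots,Q_{r-1}\}$ of proper $l$-cuts. The map $\tau$ is monotone.

*Step 1: inserting a cut.* Let $Q$ be a proper $l$-cut comparable with every member of $\tau(\theta)$. We construct the least decomposition $\theta\vee Q\in\mathcal D^l$ that contains $\theta$ and has $Q$ among its cuts. It will satisfy $\tau(\theta\vee Q)=\tau(\theta)\cup\{Q\}$.

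We may assume $Q_{i-1}\subsetneq Q\subsetneq Q_i$. Since $\theta_i$ is connected, the degree $l+1$ entries of its cells differ by boundaries of chains supported in $Q_i\setminus Q_{i-1}$. Restriction to $Q$ commutes with $\partial$ on chains of degree $\ge l+2$. Hence $Q$ induces a cut of every cell of $\theta_i$, always with middle cell $m_Q$.

By (D2), taking the two factors defines two functors out of $\theta_i$. Replace $\theta_i$ by their two images. The result is a scheme, by §3.1. It is least by uniqueness of the factors.

*Step 2: a down-closed $\mathcal D\subset\mathcal D^l$ that is stable under $-\vee Q$ is exact.* Induct on its size. Let $\theta$ be maximal in $\mathcal D$. Then $\theta=\theta\vee Q$, so $\theta$ is not a globe and ${\downarrow}\theta$ is exact.

Put $\mathcal D'=\{\eta\in\mathcal D:\eta\vee Q\ne\theta\}$. By maximality of $\theta$, it is down-closed. Both $\mathcal D'$ and $\mathcal D'\cap{\downarrow}\theta$ are stable and smaller than $\mathcal D$, hence exact. So $\mathcal D=\mathcal D'\cup{\downarrow}\theta$ is exact.

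*Step 3: some $\mathcal D^l$ is exact.* Take $l$ and the family of Lemma 10. For a proper $l$-cut $Q$, consider the $\theta\in\mathcal D^l$ such that every member of $\tau(\theta)$ contains $Q$. They form an exact set, by Step 2. As $Q$ ranges over the family, these sets cover $\mathcal D^l$, and their intersections have the same form. Hence $\mathcal D^l$ is exact.

*Step 4: if $\mathcal D^{k+1}$ is exact and $k<l$, then $\mathcal D^k$ is exact.* For a chain $\sigma$ of proper $k$-cuts, put $\mathcal D_\sigma=\{\theta\in\mathcal D^k:\tau(\theta)\subset\sigma\}$. These sets cover $\mathcal D^k$ and are closed under intersection. They are exact by Step 2 when $\sigma\ne\emptyset$, and $\mathcal D_\emptyset=\mathcal D^{k+1}$.

Thus $\mathcal D^0$, the set of all decompositions, is exact. ∎

### 5.3 Attaching a generator

**Proposition 12.** Let $S'\subset S$ be Steiner categories whose bases differ by one element, of dimension $n$. Let $X'$ be a computad with a trivial fibration to $S'$. Let $X=X'[b]$, where $b$ lies over the new atom $c$. Then $X\to S$ is a trivial fibration.

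*Proof.* *First suppose that all iterated sources and targets of $b$ are generators.* Then $X'$ and the copy of $LD_n$ generated by $b$ are good pieces, over $\mathrm{Dg}\,S'$ and $\mathrm{Dg}\,D(c)$. Their meet $L\partial D_n$ is good. Their join is good by Theorem 3.

Its sieve satisfies the hypotheses of Proposition 11. A scheme with composite in $S'$ lies in $S'$, and a scheme with composite $c$ is a globe because $c$ has no proper cuts. Lemma 2(a) now shows that $X$ is good.

*In general,* adjoin generators to $L\partial D_n$ so that the boundary map $L\partial D_n\to X'$ extends to a trivial fibration $q:\tilde X'\to X'$. Attach $\tilde b$ along $L\partial D_n$, and extend $q$ to $\tilde X=\tilde X'[\tilde b]\to X$. By the first case, $\tilde X\to S$ is a trivial fibration.

Fix a finite $N\ge n$, and use cylinders of level 0. By Lemma 6, it suffices to construct a homotopy $H:X\to PX$ whose 0-end has the form $q\tilde g$.

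On $X'$, construct $H$ generator by generator, with values in $PX'$. Lift its 0-end to $\tilde g:X'\to\tilde X'$. It remains to treat $b$.

Regard $Z_n$ as lying over $TD_n$ through $\pi$. Enlarge $Z_{\partial D_n}$ to a computad $R$ with a trivial fibration to $T\partial D_n$. By the first case, $R[a_1]\to TD_n$ is a trivial fibration. So there is a map $\rho:Z_n\to R[a_1]$ over $TD_n$ fixing $Z_{\partial D_n}$ and $a_1$.

Lift $H(\partial b):Z_{\partial D_n}\to X'$ along $q$, with prescribed ends $\tilde g(\partial b)$ and $\partial\tilde b$. Extend the lift to $R\to\tilde X'$ over $S'$. Extend it further to $h:R[a_1]\to\tilde X$ by $a_1\mapsto\tilde b$. Now put $H(b)=qh\rho$ and $\tilde g(b)=h\rho(a_0)$. ∎

**Theorem B** follows by adjoining the generators one at a time, in order of dimension. ∎

## 6. Proof of Theorem A

### 6.1 Weak orientals

For a subcomplex $P\subset\Delta[n]$, let $O_P\subset O_n$ be the Steiner category with basis the nondegenerate simplices of $P$.

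Construct $W^\bullet\to O_\bullet$ by the usual Reedy induction. Writing $M^n$ for matching objects, factor the map from the $n$th latching object of $W$ to $O_n\times_{M^nO}M^nW$. Do this by adjoining a generator for every lifting problem, dimension by dimension. By the standard Reedy lemma, $M^nW\to M^nO$ and $W^n\to O_n$ are trivial fibrations. Moreover, every lifting problem for $W^n\to O_n$ is solved by a generator.

Let $W(P)\subset W^n$ be the subcomputad generated by the faces in $P$. Maps $P\to\mathcal N(C)$ are the same as maps $W(P)\to C$.

**The map $W(P)\to O_P$ is a trivial fibration.** For a simplex $\sigma\in P$, the subcomputad $W(\sigma)$ is a good piece over $\mathrm{Dg}\,O_\sigma$. Taking the join of these pieces over a subcomplex sends intersections to meets. By Theorem 3 and induction on $P$, their join is good. Its sieve $\bigcup_{\sigma\in P}\mathrm{Dg}\,O_\sigma$ satisfies the hypotheses of Proposition 11, which proves the claim.

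Define $W^n_{\min}$ inductively. By Theorem B, the boundary of the top atom lifts to $W_{\min}(\partial\Delta[n])$. Adjoin a generator $w$ of $W^n$ with this boundary, lying over the top atom. By Theorem B again, all the maps $W_{\min}(P)\to O_P$ are trivial fibrations.

Since $O_n$ is free on its atoms, $\mathrm{Hom}(W^n_{\min},C)=\mathrm{Hom}(O_n,C)$ for strict $C$.

By Proposition 12, $W(\partial\Delta[n])[w]\to O_n$ is a trivial fibration. So $W^n$ retracts onto $W(\partial\Delta[n])[w]$, which gives the lifting property in part 4. The arguments below apply equally to $W$ and $W_{\min}$, so they also complete the proof of part 4.

### 6.2 Marking

Let $X\to S$ be a trivial fibration onto a Steiner category, and let $f:X\to C$ be a map. Call an $n$-cell of $S$ *invertible for $f$* if $f$ sends one of its lifts to an equivalence.

Any other lift is equivalent to a padding of the first. By (E2) and (E3), the choice of lift does not matter. Identities are invertible for $f$, so degenerate simplices are marked.

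Composable cells have composable lifts, and atoms generate $S$. Hence (E1) gives:

> (∗) An $n$-cell is invertible for $f$ if the atoms of all summands of its degree $n$ entry are.

We use one fact about strict orientals [Lo, §§4.3 and 5.2]. Let $d^i$ be the face of $\Delta[n]$ omitting $i$. Put $\Lambda=\Lambda^i[n]$ and $V_i=\{i-1,i,i+1\}\cap[n]$.

> **(O)** One of the two $(n-1)$-boundaries of the top atom lies in $O_\Lambda$. The other is
> $$a_{n-1}*_{n-2}\big(\cdots(a_1*_0\langle d^i\rangle*_0b_1)\cdots\big)*_{n-2}b_{n-1}.$$
> Here $a_k,b_k$ are $k$-cells of $O_\Lambda$, and every simplex in their degree $k$ entries contains $V_i$.

Given a lift to $W(\Lambda)$ of the boundary of $\langle d^i\rangle$, we can lift $a_1,b_1,a_2,b_2,\dots$ successively with matching boundaries. They define an iterated whiskering Φ. We can then lift the boundary lying in $O_\Lambda$ to a cell $z$ parallel to the values of Φ. If the proper faces containing $V_i$ are marked for $f$, then (∗) shows that $f$ sends all whiskers of Φ to equivalences.

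### 6.3 Proof of part 1

**Horns.** Let $f:W(\Lambda)\to C$ be a horn whose faces containing $V_i$ are marked. We must find a marked filler.

Adjoin to $W(\Lambda)$ a generator $x$ over $\langle d^i\rangle$. Then adjoin a generator $y$ over the top atom, between $\Phi(x)$ and $z$. By Proposition 12, $X=W(\Lambda)[x][y]\to O_n$ is a trivial fibration. Hence there is a map $W^n\to X$ under $W(\Lambda)$ and over $O_n$.

By (E3), we can choose $f(x)$ so that $f(\Phi(x))\sim f(z)$. Choose $f(y)$ to be an equivalence. The composite $W^n\to X\to C$ is a marked filler.

**Thinness.** Let $n\ge2$ and $f:W^n\to C$. Suppose that all faces containing $V_i$, including the top face, are marked. Suppose also that all $d^k$ with $k\ne i$ are marked. We must show that $d^i$ is marked.

Let $x$ lift $\langle d^i\rangle$. Then $f(\Phi(x))\sim f(z)$, and $f(z)$ is an equivalence by (∗). By (E2) and (E3), so is $f(x)$.

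**Saturation.** We prove the two-sided form. Consider a simplex with four consecutive vertices, named $0,1,2,3$. Write its faces as $\alpha\sigma\beta$, with $\sigma\subset\{0,1,2,3\}$ and with $\alpha,\beta$ sets of earlier and later vertices. Suppose $\alpha\sigma\beta$ is marked whenever $\sigma$ is $02$ or $13$, or has at least three vertices. We must show that it is marked whenever $|\sigma|\ge2$.

Induct on $|\alpha|+|\beta|$. Put $\xi=\alpha12\beta$ and $k=\dim\xi$, and fix a lift $x$ of $\langle\xi\rangle$.

Apply (O) to $\alpha012\beta$ at the vertex 0. The top face is marked, and so are the faces in the top entry of the boundary not containing $\xi$. The simplices in the top entries of the whiskers contain $01$. By induction they are all marked, except possibly $\alpha01\beta$.

Thus, in $C$, a composite $a*\Psi(fx)*b$ of three $k$-cells is an equivalence. Here Ψ is a whiskering by lower-dimensional equivalences. Whichever of $a,b$ does not involve $\alpha01\beta$ is also an equivalence. By (E2) and (E4), $fx$ has a one-sided inverse.

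The same argument applies to $\alpha123\beta$ at the vertex 3, with exceptional face $\alpha23\beta$. We check that the two inverses lie on opposite sides.

Put $t=|\alpha|$. The pair of faces $(d^t,d^{t+2})$ is $(\xi,\alpha01\beta)$ in the first simplex and $(\alpha23\beta,\xi)$ in the second. The common face of $d^t$ and $d^{t+2}$ has sign $(-1)^{t+1}$ in $\partial d^t$ and sign $(-1)^t$ in $\partial d^{t+2}$. So one is a $(k-1)$-predecessor of the other, in an order depending only on $t$. By Lemma 8, the exceptional face comes before $\xi$ in one composite and after it in the other.

Hence $fx$ is an equivalence, and $\xi$ is marked. Now apply thinness three times:

* to $\alpha012\beta$ at the vertex 2, which marks $\alpha01\beta$;
* to $\alpha123\beta$ at the vertex 1, which marks $\alpha23\beta$;
* to $\alpha013\beta$ at the vertex 1, which marks $\alpha03\beta$. ∎

### 6.4 Proof of parts 2 and 3

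Define a functor $O_{n+1}\to\Sigma O_n$ by the following chain map. Send the vertex $n+1$ to the target object and the other vertices to the source object. For nonempty $\sigma\subset[n]$, send $\sigma\cup\{n+1\}$ to $\Sigma\sigma$. Send all other simplices to zero.

**Part 2.** If $C$ is $m$-trivial, the simplices of dimension $>m$ are marked by definition. Conversely, iterating the functor above gives $O_n\to TD_n$, preserving the top cell. Lift it to $W^n\to LD_n$. An $n$-cell of $C$ then gives a simplex $W^n\to LD_n\to C$. By §6.2, this simplex is marked exactly when the cell is an equivalence.

**Part 3.** If $C$ is 0-trivial, every horn satisfies the marking hypothesis of §6.3. If $C$ is 1-trivial, every inner horn does, since $|V_i|=3$. So the first condition implies the second. The second clearly implies the third.

Assume the third condition, and fix $n>m$. We first prove:

> (†) For $n$-cells $e:v\to w$ and $h:u\to w$ of $C$, there are an $n$-cell $x:u\to v$ and an $(n+1)$-cell $h\to x*e$.

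Let $G$ be the globular set generated by two $n$-cells $e,h$ with a common target. The Steiner category $E=\Sigma^{n-1}O_2$ is obtained from $TG$ by adjoining atoms $x$ and $y:h\to x*e$.

Put $\Lambda=\Lambda^2[n+1]$. The iterated functor $O_{n+1}\to E$ maps $O_\Lambda$ into $TG$. It sends $\langle d^2\rangle$ to $x$ and the top atom to $y$, since these cells of $E$ are determined by their top entries.

Lift $W(\Lambda)\to TG$ to $LG$. The given cells define $LG\to C$, and hence a horn $W(\Lambda)\to C$. By hypothesis, it has a filler.

Form $X=W(\Lambda)[x][y]$, with generators over the two missing atoms. It maps to $W^{n+1}$ under $W(\Lambda)$. The filler therefore extends $LG\to C$ to the pushout $LG\amalg_{W(\Lambda)}X$.

This pushout is a computad whose generators correspond bijectively to the atoms of $E$. By Theorem B, its map to $E$ is a trivial fibration. So it contains cells $x':u\to v$ and $h\to x'*e$, with exactly these boundaries. Their images in $C$ prove (†).

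Taking $h=\mathrm{id}$ shows that every cell $e$ of dimension $>m$ has a reverse $x$ and a cell $\mathrm{id}\to x*e$. For $n>m$, the existence of an $(n+1)$-cell between two $n$-cells is therefore an equivalence relation. It is compatible with composition and contains $\sim$.

Modulo this relation, the $n$-cells form a category in which every arrow has a left inverse. Such a category is a groupoid. Thus the set of all cells of dimension $>m$ satisfies the condition defining equivalences, and $C$ is $m$-trivial. ∎

## References

- [Ca] T. Campion, *An (∞,n)-categorical pasting theorem*, arXiv:2311.00200.
- [Ch] C. Chanavat, *A strengthened (∞,n)-categorical pasting theorem*, arXiv:2603.22242.
- [DFMRV] C. Dean, E. Finster, I. Markakis, D. Reutter, J. Vicary, *Computads for weak ω-categories as an inductive type*, Adv. Math. 450 (2024).
- [Du] J. Duskin, *Simplicial matrices and the nerves of weak n-categories I*, Theory Appl. Categ. 9 (2002).
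- [FHM1] S. Fujii, K. Hoshino, Y. Maehara, *Weakly invertible cells in a weak ω-category*, arXiv:2303.14907.
- [FHM2] S. Fujii, K. Hoshino, Y. Maehara, *ω-weak equivalences between weak ω-categories*, arXiv:2406.13240.
- [FHM3] S. Fujii, K. Hoshino, Y. Maehara, *ω-equifibrations between strict and weak ω-categories*, arXiv:2511.09849.
- [HL] S. Henry, F. Loubaton, *An inductive model structure for strict ∞-categories*, arXiv:2301.11424.
- [Le] T. Leinster, *Higher Operads, Higher Categories*, Cambridge University Press, 2004.
- [LMW] Y. Lafont, F. Métayer, K. Worytkiewicz, *A folk model structure on omega-cat*, Adv. Math. 224 (2010).
- [Lo] F. Loubaton, *Conditions de Kan sur les nerfs des ω-catégories*, arXiv:2102.04281.
- [Ma] Y. Maehara, *Orientals as free weak ω-categories*, arXiv:2102.09736.
- [St] R. Steiner, *Omega-categories and chain complexes*, Homology Homotopy Appl. 6 (2004).
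- [V1] D. Verity, *Weak complicial sets I: basic homotopy theory*, arXiv:math/0604414.
- [V2] D. Verity, *Weak complicial sets II: nerves of complicial Gray-categories*, arXiv:math/0604416.
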